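\documentclass[reqno,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\title{A short proof of the Chern-Gauss-Bonnet formula for singular conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n\setminus\{0\}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dB}{\partial B}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Buzano and Nguyen proved a Chern-Gauss-Bonnet formula, in all even dimensions $n\geq 4$, for conformally flat metrics with complete ends and finite volume singular points. We give a short and elementary proof under the same assumptions. One integration by parts shows that the conformal factor is a logarithmic potential, and an explicit splitting of the kernel gives its behaviour at the end and at the singular point simultaneously.
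\end{abstract}

\section{Introduction}
On a surface with ends or cone points, the total curvature need not equal $2\pi$ times the Euler characteristic. A flat cone shows what is missing from the Gauss-Bonnet formula: each end and each singular point contributes an angle, and this angle can be measured by the isoperimetric ratio of large or small circles. The two-dimensional theory is due to Cohn-Vossen, Huber, Finn and Troyanov, among others \cite{CV35,H57,F65,T91}.

In even dimensions $n\geq4$, the Gauss curvature is replaced by Branson's $Q$-curvature \cite{B95}. For a metric which is locally of the form $g=e^{2w}\abs{dx}^2$, it is given by
\begin{equation}\label{eq.Q}
(-\Delta)^{n/2}w=2\,Q_{g}\,e^{nw}.
\end{equation}
Every smooth closed locally conformally flat manifold $(M^n,g)$ satisfies
\begin{equation}\label{eq.closed}
\frac{1}{\gamma_n}\int_M Q_g\,dV_g=\chi(M),\qquad \gamma_n=2^{n-2}\big(\tfrac{n-2}{2}\big)!\,\pi^{n/2},
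\end{equation}
see \cite{B95,BGP95}. To describe the correction terms at ends and singular points, let $B_r$ be the coordinate ball of radius $r$ about the origin, let $\sigma_n=\abs{\Sph^{n-1}}$, and put
\begin{equation*}
I_g(r):=\frac{\vol_g(\dB_r)^{n/(n-1)}}{n\,\sigma_n^{1/(n-1)}}.
\end{equation*}
This is the volume of a Euclidean ball whose boundary has area $\vol_g(\dB_r)$. The purpose of this article is to give a short proof of the following theorem.

\begin{thm}[Buzano-Nguyen \cite{BN2}, Theorem 1.3]\label{thm.Rn}
Let $n\geq4$ be even. Suppose that the smooth metric $g=e^{2w}\abs{dx}^2$ on $\Rp$ is complete at infinity, that $\vol_g(B_1)<\infty$ and $\int_{\RR^n}\abs{Q_g}\,dV_g<\infty$, and that the scalar curvature $\R_g$ is non-negative outside a compact subset of $\Rp$. Then the limits
\begin{equation*}
\nu:=\lim_{r\to\infty}\frac{I_g(r)}{\vol_g(B_r)},\qquad \mu:=\lim_{r\to0}\frac{I_g(r)}{\vol_g(B_r)}-1
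\end{equation*}
exist and are finite, and
\begin{equation*}
\chi(\RR^n)-\frac{1}{\gamma_n}\int_{\RR^n}Q_g\,dV_g=\nu-\mu.
\end{equation*}
\end{thm}

We also prove the formula for several ends and singular points. For $M=\Sph^n$ it is \cite[Theorem 1.5]{BN2}, and the general case takes no additional work.

\begin{thm}\label{thm.Mn}
Let $(M,g_0)$ be a closed locally conformally flat manifold of even dimension $n\geq4$, and let $\Lambda=\{p_1,\ldots,p_k,q_1,\ldots,q_\ell\}\subset M$. Let $g$ be a smooth metric on $M\setminus\Lambda$, conformal to $g_0$, with $\int\abs{Q_g}\,dV_g<\infty$ and with $\R_g\geq0$ near $\Lambda$. Assume that $g$ is complete at each $p_i$ and has finite volume near each $q_j$. Then $\Omega=M\setminus\{p_1,\ldots,p_k\}$ satisfies
\begin{equation*}
\chi(\Omega)-\frac{1}{\gamma_n}\int_\Omega Q_g\,dV_g=\sum_{i=1}^k\nu_i-\sum_{j=1}^\ell\mu_j.
\end{equation*}
Here
\begin{equation*}
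\nu_i:=\lim_{r\to0}\frac{I_g(r)}{\vol_g(B_R\setminus B_r)},\qquad \mu_j:=\lim_{r\to0}\frac{I_g(r)}{\vol_g(B_r)}-1
\end{equation*}
are computed in any conformal charts centred at $p_i$ and $q_j$, respectively, and $R$ is so small that the balls $B_R$ lie in these charts and are pairwise disjoint.
\end{thm}

On $\Sph^n$ one may take stereographic projection from the antipode of each point as its chart. The coordinate balls are then the round geodesic balls.

Let us compare our argument with earlier ones. For metrics without singular points, results of this type were proved by Chang, Qing and Yang \cite{CQY1,CQY2} in dimension four, and by Fang \cite{F05} and Ndiaye and Xiao \cite{NX10} in higher dimensions. Buzano and Nguyen added singular points, first in dimension four \cite{BN1} and then in general \cite{BN2}. For conic four-manifolds, where the form of the singularities is prescribed, there is another proof by Fang and Ma \cite{FM19}. We keep the plan of \cite{F65,CQY1,BN2}, which has two parts: one proves the formula when $w$ is a logarithmic potential, and one shows that $w$ must be such a potential.

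In \cite{BN2}, the first part consists of estimates for four spherical integrals, a study of rotationally symmetric metrics, and a comparison of $w$ with its spherical average by Finn's level set argument. For smooth metrics on $\RR^n$, Li \cite[Lemmas 2.1 and 2.7]{L24} replaced the level set argument by a mean value bound and Jensen's inequality; see also Li and Xu \cite[Section 2]{LX26}. This use of Jensen's inequality goes back to Brezis and Merle \cite{BM91}. We borrow both tools. The proofs in \cite{L24,LX26} still cut the potential into several regions depending on $x$, treat the two signs of $Q_g$ separately, and then analyse the spherical average. We avoid these steps by writing
\begin{equation}\label{eq.split}
\log\frac{1+\abs y}{\abs{x-y}}=\log\frac{1+\abs y}{\abs x+\abs y}+\log\frac{\abs x+\abs y}{\abs{x-y}}.
\end{equation}
The first term is radial in $x$ and has an explicit derivative. The second is non-negative, and a single estimate shows that it is negligible both at the origin and at infinity.

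The second part is handled in \cite{BN2} by symmetrising about every point of $\RR^n$, classifying radial polyharmonic functions, examining distributions supported at the origin, and applying Liouville's theorem. Here we note that Moser's estimate for the logarithm of a positive supersolution \cite{M61} bounds the mean growth of $\abs w$, after which one integration by parts suffices. For smooth metrics on $\RR^n$, related criteria involving the growth of $w$ or integrals of $\R_g$ were found by Wang and Wang \cite{WW17} and by Li \cite{L23,L24}.

The article is organised as follows. Section \ref{sect.est} estimates the second term of \eqref{eq.split}. Sections \ref{sect.normal} and \ref{sect.removal} carry out the two parts of the proof of Theorem \ref{thm.Rn}, and Section \ref{sect.gluing} proves Theorem \ref{thm.Mn}. Of the results quoted above we use only \eqref{eq.closed}, and only in the last section.

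\section{An Integral Estimate}\label{sect.est}

We write $\fint$ for an average with respect to Euclidean measure. For $x\neq0$, let
\begin{equation*}
K(x,y):=\log\frac{\abs x+\abs y}{\abs{x-y}}\geq0.
\end{equation*}
Since $n\geq3$, the function $x\mapsto\abs{x-y}^{-1}$ is superharmonic, so its mean over $\dB_r$ is at most $1/\abs y$. This mean is symmetric in $r$ and $\abs y$, because $\abs{r\theta-s\omega}=\abs{s\theta-r\omega}$ for unit vectors $\theta,\omega$. It is therefore also at most $1/r$, and we obtain
\begin{equation}\label{eq.mean}
\fint_{\dB_r}e^{K(x,y)}\,d\sigma(x)\leq2\qquad\text{for all }r>0,\ y\in\RR^n.
\end{equation}
Now let $f\in L^1(\RR^n)$ be locally bounded on $\Rp$, and set
\begin{equation}\label{eq.E}
E(x):=\int_{\RR^n}K(x,y)f(y)\,dy.
\end{equation}
For $x$ in a compact subset of $\Rp$, the kernel is bounded apart from a logarithmic singularity at $y=x$, near which $f$ is bounded. Hence the integral converges absolutely and $E$ is continuous on $\Rp$.

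\begin{lemma}\label{lemma.E}
For every $p>0$, we have $\fint_{\dB_r}e^{pE}\,d\sigma\to1$ both as $r\to0$ and as $r\to\infty$.
\end{lemma}

\begin{proof}
Given $\eps\in(0,1)$, choose a compact annulus $D\subset\Rp$ with $m:=p\int_{\RR^n\setminus D}\abs f\,dy\leq\eps$. Consider the probability measure
\begin{equation*}
\lambda:=p\,\abs f\,\mathbf 1_{\RR^n\setminus D}\,dy+(1-m)\,\delta_0.
\end{equation*}
As $\abs x\to0$ or $\abs x\to\infty$, we have $K(x,y)\to0$ uniformly for $y\in D$. So if $r=\abs x$ is small enough or large enough, then $p\abs{E(x)}\leq\eps+\int K(x,y)\,d\lambda(y)$. Jensen's inequality, \eqref{eq.mean} and $K(x,0)=0$ now give
\begin{equation*}
\fint_{\dB_r}e^{p\abs E}\,d\sigma\leq e^\eps\int\fint_{\dB_r}e^{K(x,y)}\,d\sigma(x)\,d\lambda(y)\leq e^\eps\big(2m+(1-m)\big)\leq e^\eps(1+\eps).
\end{equation*}
The lemma follows, since $\abs{e^{pE}-1}\leq e^{p\abs E}-1$.
\end{proof}

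\section{Generalised Normal Metrics}\label{sect.normal}

In this section and the next, $g=e^{2w}\abs{dx}^2$ is a smooth metric on $\Rp$ such that
\begin{equation*}
f:=\frac{1}{\gamma_n}\,Q_g\,e^{nw}\in L^1(\RR^n).
\end{equation*}
We define
\begin{equation*}
v(x):=\int_{\RR^n}\log\frac{1+\abs y}{\abs{x-y}}\,f(y)\,dy.
\end{equation*}
The first term on the right of \eqref{eq.split} has modulus at most $\abs{\log\abs x}$. Thus, like \eqref{eq.E}, this integral converges absolutely with locally uniform bounds, and $v$ is continuous on $\Rp$.

\begin{defn}
The metric $g$ is a \emph{generalised normal metric} if $w=v+\alpha\log\abs x+c$ for some $\alpha,c\in\RR$.
\end{defn}

This notion comes from \cite{BN1,BN2}, where the numerator of the kernel is $\abs y$. The familiar normalisation $1+\abs y$ ensures convergence near $y=0$, and it only changes $c$ when both integrals converge.

Let $g$ be a generalised normal metric and put $t=\log\abs x$. By \eqref{eq.split},
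\begin{equation}\label{eq.u}
\abs x\,e^{w(x)}=e^{u(t)+E(x)},\qquad u(t):=(1+\alpha)t+c+\int_{\RR^n}\log\frac{1+\abs y}{e^t+\abs y}\,f(y)\,dy.
\end{equation}
The derivative
\begin{equation*}
u'(t)=1+\alpha-\int_{\RR^n}\frac{e^t}{e^t+\abs y}\,f(y)\,dy
\end{equation*}
is bounded. By dominated convergence, it has limits $a_0$ as $t\to-\infty$ and $a_\infty$ as $t\to+\infty$, and
\begin{equation}\label{eq.slopes}
a_0-a_\infty=\int_{\RR^n}f\,dy=\frac{1}{\gamma_n}\int_{\RR^n}Q_g\,dV_g.
\end{equation}
This becomes the Chern-Gauss-Bonnet formula once $a_0$ and $a_\infty$ are identified with isoperimetric ratios. As in \cite{CQY1,BN2}, this is done with L'H\^opital's rule.

\begin{lemma}\label{lemma.iso}
Let $g$ be a generalised normal metric, and let $R>0$ and $b\geq0$ be arbitrary.
\begin{itemize}
\item[i)] If $\vol_g(B_1)<\infty$, then $I_g(r)/\vol_g(B_r)\to a_0$ as $r\to0$.
\item[ii)] If $g$ is complete at infinity, then $I_g(r)/\big(b+\vol_g(B_r\setminus B_R)\big)\to a_\infty$ as $r\to\infty$.
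\item[iii)] If $g$ is complete at the origin, then $I_g(r)/\big(b+\vol_g(B_R\setminus B_r)\big)\to-a_0$ as $r\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=e^t$. Let $U(t):=\frac{\sigma_n}{n}e^{nu(t)}$, and let $V(t)$ be the $g$-volume between $\dB_R$ and $\dB_r$, counted negatively if $r<R$. By \eqref{eq.u},
\begin{equation*}
\vol_g(\dB_r)=\sigma_n\,e^{(n-1)u(t)}\fint_{\dB_r}e^{(n-1)E}\,d\sigma,\qquad V'(t)=\sigma_n\,e^{nu(t)}\fint_{\dB_r}e^{nE}\,d\sigma.
\end{equation*}
Since $U'=nu'U$, Lemma \ref{lemma.E} shows that, as $t\to\pm\infty$,
\begin{equation}\label{eq.UV}
\frac{I_g(r)}{U(t)}\to1,\qquad\frac{V'(t)}{nU(t)}\to1,\qquad\frac{U'(t)}{V'(t)}=u'(t)+o(1).
\end{equation}
In particular, we may replace $I_g(r)$ by $U(t)$ in all three statements. Moreover, if $V$ is bounded at one end of the $t$-axis, then $U\to0$ at that end. Indeed, $U$ is then integrable there by \eqref{eq.UV}, and hence so is $U'=nu'U$.

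i) Both $U(t)$ and $\vol_g(B_r)=V(t)-V(-\infty)$ tend to zero as $t\to-\infty$. By L'H\^opital's rule and \eqref{eq.UV}, their quotient tends to $a_0$.

ii) If $V\to\infty$ as $t\to\infty$, then $U/(b+V)\to a_\infty$ by L'H\^opital's rule, which in this case needs no assumption on the limit of the numerator. If $V$ stays bounded, then $U\to0$. Hence $U/(b+V)\to0$, and $u\to-\infty$ shows that $a_\infty\leq0$. On the other hand, the mean $g$-length of the rays $\{s\theta:s\geq1\}$, $\theta\in\Sph^{n-1}$, is
\begin{equation*}
\int_0^\infty e^{u(t)}\fint_{\dB_{e^t}}e^{E}\,d\sigma\,dt.
\end{equation*}
It is infinite by completeness, whereas $a_\infty<0$ would make it finite by Lemma \ref{lemma.E}. So $a_\infty=0$, as required.

iii) Repeat the proof of ii) with $t$ replaced by $-t$, using the rays $\{s\theta:0<s\leq1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Rn} for generalised normal metrics]
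Lemma \ref{lemma.iso} i) gives $\mu=a_0-1$, and ii) with $b=\vol_g(B_R)$ gives $\nu=a_\infty$. As $\chi(\RR^n)=1$, the formula is \eqref{eq.slopes}.
\end{proof}

\section{Removing the Singularity}\label{sect.removal}

The following proposition completes the proof of Theorem \ref{thm.Rn}. It assumes neither completeness nor finite volume.

\begin{prop}\label{prop.normal}
Let $g=e^{2w}\abs{dx}^2$ be a smooth metric on $\Rp$ with $\int_{\RR^n}\abs{Q_g}\,dV_g<\infty$ and with $\R_g\geq0$ outside a compact subset of $\Rp$. Then $g$ is a generalised normal metric.
\end{prop}

The scalar curvature enters only through a growth bound. We write $A_r:=\{r\leq\abs x\leq2r\}$, and $C$ denotes constants which do not depend on the radii.

\begin{lemma}\label{lemma.growth}
For $g$ as in Proposition \ref{prop.normal} and all $r>0$,
\begin{equation*}
W(r):=\fint_{\dB_r}\abs w\,d\sigma\leq C\big(1+\abs{\log r}\big).
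\end{equation*}
\end{lemma}

\begin{proof}
We have $\R_g\,e^{2w}=-2(n-1)\big(\Delta w+\frac{n-2}{2}\abs{\nabla w}^2\big)$ and $n\geq4$, so $\abs{\nabla w}^2\leq-\Delta w$ wherever $\R_g\geq0$. Let $\zeta$ be a cut-off function supported in $\{r/2<\abs x<4r\}$, with $\zeta=1$ on $A_r$ and $\abs{\nabla\zeta}\leq C/r$. For small $r$ and for large $r$,
\begin{equation}\label{eq.cacc}
\int\zeta^2\abs{\nabla w}^2\leq-\int\zeta^2\Delta w=2\int\zeta\,\nabla\zeta\cdot\nabla w\leq\frac12\int\zeta^2\abs{\nabla w}^2+2\int\abs{\nabla\zeta}^2.
\end{equation}
Thus $\int_{A_r}\abs{\nabla w}^2\leq Cr^{n-2}$ for these $r$, and by smoothness for all $r>0$. For $r\leq s\leq2r$, integration along rays and the Cauchy-Schwarz inequality give
\begin{equation*}
\abs{W(s)-W(r)}\leq Cr^{1-n}\int_{A_r}\abs{\nabla w}\,dx\leq C.
\end{equation*}
Summing over the dyadic scales between $1$ and $r$ proves the lemma.
\end{proof}

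\begin{proof}[Proof of Proposition \ref{prop.normal}]
We claim that $\int(w-v)\,\varphi\,dx=0$ for every $\varphi\in C_c^\infty(\Rp)$ with
\begin{equation}\label{eq.moments}
\int\varphi\,dx=0,\qquad\int\varphi\,\log\abs x\,dx=0.
\end{equation}
This suffices, because a linear functional which vanishes on the common kernel of two others is a linear combination of them. Hence $w-v=\alpha\log\abs x+c$ as distributions on $\Rp$, and so pointwise by continuity.

Given such a $\varphi$, let
\begin{equation*}
\psi(y):=\int\log\frac{1}{\abs{x-y}}\,\varphi(x)\,dx=\int\log\frac{1+\abs y}{\abs{x-y}}\,\varphi(x)\,dx.
\end{equation*}
Then $\psi$ is smooth on all of $\RR^n$, and $(-\Delta)^{n/2}\psi=2\gamma_n\varphi$, since $\frac{1}{2\gamma_n}\log\frac{1}{\abs x}$ is the fundamental solution of $(-\Delta)^{n/2}$. Furthermore,
\begin{equation}\label{eq.decay}
\abs y^j\,\abs{\nabla^j\psi(y)}\leq C\min\big\{\abs y,\abs y^{-1}\big\},\qquad0\leq j\leq n.
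\end{equation}
For bounded $y$, this holds because $\psi$ is smooth and $\psi(0)=0$ by the second condition in \eqref{eq.moments}. For large $y$, the first condition gives $\psi(y)=\int(\log\abs y-\log\abs{y-x})\,\varphi(x)\,dx$, and we apply the mean value theorem to $\nabla^j\log\abs{\,\cdot\,}$.

Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and for large $T$ put $\eta_T(x):=\eta(x/T)-\eta(Tx)$. Outside $A_{1/T}\cup A_T$, the function $(-\Delta)^{n/2}(\eta_T\psi)$ equals $2\gamma_n\varphi$. On these two annuli, $\varphi$ vanishes and $\abs{(-\Delta)^{n/2}(\eta_T\psi)}\leq CT^{-1}\abs x^{-n}$, by \eqref{eq.decay} and $\abs{\nabla^j\eta_T}\leq C\abs x^{-j}$. We test the equation $(-\Delta)^{n/2}w=2\gamma_nf$ against $\eta_T\psi\in C_c^\infty(\Rp)$ and use Lemma \ref{lemma.growth} to obtain
\begin{equation*}
\bigg\lvert\int f\,\eta_T\psi\,dx-\int w\,\varphi\,dx\bigg\rvert\leq\frac CT\int_{A_{1/T}\cup A_T}\frac{\abs w}{\abs x^n}\,dx\leq\frac{C(1+\log T)}{T}.
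\end{equation*}
Since $\psi$ is bounded and $f\in L^1$, letting $T\to\infty$ gives $\int w\,\varphi=\int f\,\psi$. By Fubini's theorem, $\int f\,\psi=\int v\,\varphi$, which proves the claim.
\end{proof}

\begin{rem}
Without a sign condition, \eqref{eq.cacc} holds with the additional term $\int\zeta^2\,\R_g^-e^{2w}dx$, where $\R_g^-=\max\{-\R_g,0\}$. The scalar curvature assumption in Proposition \ref{prop.normal} and Theorem \ref{thm.Rn} can therefore be weakened to $\int_{A_r}\R_g^-e^{2w}dx\leq Cr^{n-2}$ for all $r>0$. By H\"older's inequality, this includes the condition $\R_g^-\in L^{n/2}(dV_g)$, which was studied for smooth metrics in \cite{WW17,L24}.
\end{rem}

\section{Several Ends and Singular Points}\label{sect.gluing}

We cut off the conformal factor near each point of $\Lambda$, as in \cite[Section 6]{BN2}. A related gluing argument on locally conformally flat manifolds appears in \cite{F05}.

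\begin{proof}[Proof of Theorem \ref{thm.Mn}]
Fix $\eta\in C_c^\infty(B_R)$ with $\eta=1$ on $B_{R/2}$. In the chart at $p\in\Lambda$, write $g=e^{2w_p}\abs{dx}^2$. The metric $g_p:=e^{2\eta w_p}\abs{dx}^2$ on $\Rp$ equals $g$ on $B_{R/2}\setminus\{0\}$ and is Euclidean outside $B_R$. By Proposition \ref{prop.normal}, it is a generalised normal metric. Lemma \ref{lemma.iso} ii) gives $a_\infty=1$ for its Euclidean end. By parts i) and iii), the latter with radius $R/2$ and $b=\vol_g(B_R\setminus B_{R/2})$, the limits in the theorem exist, and $a_0=1+\mu_j$ if $p=q_j$, while $a_0=-\nu_i$ if $p=p_i$. Thus \eqref{eq.slopes} reads
\begin{equation*}
\frac{1}{\gamma_n}\int_{\RR^n}Q_{g_p}\,dV_{g_p}=
\begin{cases}
\mu_j,&p=q_j,\\
-1-\nu_i,&p=p_i.
\end{cases}
\end{equation*}
Let $\hat g$ equal $e^{2(1-\eta)w_p}\abs{dx}^2$ in the ball $B_R$ about each $p\in\Lambda$, and $g$ elsewhere. This is a smooth locally conformally flat metric on $M$. The left side of \eqref{eq.Q} is linear in $w$, so $Q_g\,dV_g=Q_{\hat g}\,dV_{\hat g}+Q_{g_p}\,dV_{g_p}$ in each punctured ball. Applying \eqref{eq.closed} to $\hat g$, we find
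\begin{equation*}
\frac{1}{\gamma_n}\int_\Omega Q_g\,dV_g=\chi(M)-\sum_{i=1}^k(1+\nu_i)+\sum_{j=1}^\ell\mu_j.
\end{equation*}
Since $n$ is even, $\chi(\Omega)=\chi(M)-k$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{B95} T.~Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. 347 (1995), 3671--3742.

\bibitem{BGP95} T.~Branson, P.~Gilkey and J.~Pohjanpelto, \emph{Invariants of locally conformally flat manifolds}, Trans. Amer. Math. Soc. 347 (1995), 939--953.

\bibitem{BM91} H.~Brezis and F.~Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{BN1} R.~Buzano and H.~T.~Nguyen, \emph{The Chern-Gauss-Bonnet formula for singular non-compact four-dimensional manifolds}, Comm. Anal. Geom. 27 (2019), no.~8; arXiv:1503.06602.

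\bibitem{BN2} R.~Buzano and H.~T.~Nguyen, \emph{The higher-dimensional Chern-Gauss-Bonnet formula for singular conformally flat manifolds}, J. Geom. Anal. 29 (2019), 1043--1074. Numbering as in arXiv:1703.05723.

\bibitem{CQY1} S.-Y.~A.~Chang, J.~Qing and P.~C.~Yang, \emph{On the Chern-Gauss-Bonnet integral for conformal metrics on $\RR^4$}, Duke Math. J. 103 (2000), 523--544.

\bibitem{CQY2} S.-Y.~A.~Chang, J.~Qing and P.~C.~Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. 142 (2000), 65--93.

\bibitem{CV35} S.~Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. 2 (1935), 69--133.

\bibitem{F05} H.~Fang, \emph{On a conformal Gauss-Bonnet-Chern inequality for LCF manifolds and related topics}, Calc. Var. Partial Differential Equations 23 (2005), 469--496.

\bibitem{FM19} H.~Fang and B.~Ma, \emph{Constant $Q$-curvature metrics on conic 4-manifolds}, arXiv:1907.03409.

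\bibitem{F65} R.~Finn, \emph{On a class of conformal metrics, with application to differential geometry in the large}, Comment. Math. Helv. 40 (1965), 1--30.

\bibitem{H57} A.~Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{L23} M.~Li, \emph{The total $Q$-curvature, volume entropy and polynomial growth polyharmonic functions}, arXiv:2306.15623.

\bibitem{L24} M.~Li, \emph{Conformal metrics with finite total $Q$-curvature revisited}, arXiv:2405.09872.

\bibitem{LX26} M.~Li and X.~Xu, \emph{A sharp isoperimetric inequality and the top order $Q$-curvature}, arXiv:2607.06951.

\bibitem{M61} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{NX10} C.~B.~Ndiaye and J.~Xiao, \emph{An upper bound of the total $Q$-curvature and its isoperimetric deficit for higher-dimensional conformal Euclidean metrics}, Calc. Var. Partial Differential Equations 38 (2010), 1--27.

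\bibitem{T91} M.~Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem{WW17} S.~Wang and Y.~Wang, \emph{Integrability of scalar curvature and normal metric on conformally flat manifolds}, arXiv:1707.04361.

\end{thebibliography}

\end{document}
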